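\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mean}[1]{\langle #1\rangle}

\title[A deformation construction of K3 surfaces with Levi-flats]
{A deformation construction of projective K3 surfaces with Levi-flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Koike and Uehara on an
$18$-dimensional family of projective K3 surfaces containing entire curves
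with Levi-flat closure. The family is obtained by deforming one Kummer surface,
in which a flat $3$-torus survives as long as a single holomorphic equation holds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{KU19}, Koike and Uehara produced K3 surfaces with compact Levi-flat
hypersurfaces by gluing open pieces of two rational surfaces, and in \cite{KU22}
they showed that the result can be projective. The purpose of this paper is to
prove the main theorem of \cite{KU22} without gluing. It reads as follows.

\begin{theorem}[{\cite[Theorem~1.1]{KU22}}]\label{thm:main}
There are a complex manifold $B$ of dimension $18$ and a holomorphic family
$(X_b)_{b\in B}$ of projective K3 surfaces with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The Kodaira--Spencer map is injective at every point of $B$.
\item For every $b\in B$, there is a holomorphic immersion $F_b\colon\C\to X_b$
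whose image has as its Euclidean closure a compact real analytic Levi-flat
hypersurface, $C^\omega$-diffeomorphic to $(\mathbb{S}^1)^3$. In particular,
$F_b(\C)$ is dense for the Zariski topology but not for the Euclidean one.
\item The set of $b\in B$ such that $X_b$ is a Kummer surface has Lebesgue
measure zero.
\end{enumerate}
\end{theorem}

The proof of Koike and Uehara builds the surfaces around the hypersurface.
It needs Arnol'd's theorem on neighborhoods of elliptic curves \cite{Arn76}
and a relative version of it \cite[\S8]{KU19}. One must then show that the glued
surfaces are K3 and that the Kodaira--Spencer map is injective
\cite[\S\S2--4]{KU19}. Projectivity requires a further small divisor argument,
in order to glue line bundles, and the construction of a metric of positive
curvature \cite[\S\S3--4]{KU22}. The later works \cite{Leq21,Xu25} build on the
same construction.

We start instead from the $19$-dimensional polarized deformation family of a
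Kummer surface. Its fibers are projective K3 surfaces and its Kodaira--Spencer
map is injective from the outset, so only the hypersurface has to be found.

Put $\T:=\R^3/\Z^3$. For a smooth map $G$ from $\T$ to a complex surface $X$,
we extend $dG_x\colon\R^3\to T_{G(x)}X$ to a $\C$-linear map on $\C^3$.
By a \emph{linear torus of frequency} $\omega\in\C^3\setminus\{0\}$ in $X$,
we mean a real analytic embedding $G\colon\T\to X$ such that
\begin{equation}\label{eq:linear}
dG_x(\omega)=0\qquad(x\in\T).
\end{equation}
We call $\omega$, and also $G$, \emph{Diophantine} if there are
$\gamma,\alpha>0$ such that
\begin{equation}\label{eq:dioph}
|k\cdot\omega|\ge\gamma|k|^{-\alpha}\qquad(k\in\Z^3\setminus\{0\}),
\end{equation}
where $k\cdot\omega=\sum k_j\omega_j$. A Diophantine linear torus yields an
immersion as in (ii), and it is easy to write one down in a Kummer surface.
Theorem~\ref{thm:main} will therefore follow from the next result, which says
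that keeping such a torus costs at most one parameter.

\begin{theorem}\label{thm:persist}
Let $S\subset\C^d$ be a ball centered at $0$, and let
$\cX\subset\bP^N\times S$ be a closed complex submanifold such that the
projection $\pi\colon\cX\to S$ is a submersion whose fibers $X_t$ are surfaces.
Assume that $X_0$ contains a Diophantine linear torus. Then, after shrinking
$S$, there is a holomorphic function $g\colon S\to\C$ with $g(0)=0$ such that
$X_t$ contains a Diophantine linear torus whenever $g(t)=0$.
\end{theorem}

Several ingredients are known. Linear tori parametrize the linear Levi-flat
hypersurfaces of Lequen \cite{Leq21}. Levi-flats in complex $2$-tori were
studied by Ohsawa \cite{Ohs06}, and the occurrence of linear ones in Kummer
surfaces is noted in \cite[\S1]{KU19}. Our analytic tool is the theorem of
Arnol'd and Moser on perturbations of constant vector fields on a torus
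\cite{Arn61,Mos66}; see also \cite{Pos11}. We need it for complex frequencies
and with holomorphic parameters, so we prove it in full. Removing the correction
term in such a theorem by adjusting parameters is a standard device, which Cao
\cite{Cao26} recently used to construct Herman rings on projective K3 surfaces.
Our contribution is to reduce Theorem~\ref{thm:main} to this statement about
vector fields. No result of \cite{Arn76,KU19,KU22} is used. In particular, we
bypass the theorem on line bundles on glued surfaces \cite[Theorem~1.2]{KU22}
and do not reprove it.

Section~\ref{sec:prelim} contains an elementary lemma and the textbook facts on
K3 surfaces that we quote. Vector fields are treated in Section~\ref{sec:fields},
and the two theorems are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:locus}, which is not needed for the proofs, identifies the
family in terms of periods.

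\section{Preliminaries}\label{sec:prelim}

\subsection{Linear tori and entire curves}

Recall that a real hypersurface of a complex surface is \emph{Levi-flat} if it
is foliated by complex curves.

\begin{lemma}\label{lem:curve}
Let $G\colon\T\to X$ be a Diophantine linear torus of frequency $\omega$.
Then $\omega$ and $\overline\omega$ are linearly independent, and the
hypersurface $G(\T)$ is Levi-flat. Moreover, there is a holomorphic immersion
$F\colon\C\to X$ whose image has Euclidean closure $G(\T)$ and is Zariski dense.
\end{lemma}

\begin{proof}
Write $\omega=\omega'+i\omega''$ with $\omega',\omega''\in\R^3$. As $dG$ is
injective on $\R^3$, the vector $\omega$ is not a complex multiple of a real
vector. So $\omega',\omega''$ span a plane $P\subset\R^3$, which gives the first
claim. For $x\in\T$, consider the immersion
\[
F_x\colon\C\to X,\qquad F_x(\xi+i\eta):=G(x+\xi\omega'+\eta\omega'').
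\]
By \eqref{eq:linear} we have $\partial_\xi F_x+i\,\partial_\eta F_x=0$, that is,
$F_x$ is holomorphic. These curves foliate $G(\T)$, which is therefore Levi-flat.
By \eqref{eq:dioph}, no nonzero integer vector is orthogonal to $P$, so $P$ has
dense image in $\T$ by Kronecker's theorem. Hence the image of $F:=F_0$ has
closure $G(\T)$. A proper closed analytic subset of $X$ has real dimension at
most $2$, so it cannot contain $G(\T)$, nor therefore $F(\C)$.
\end{proof}

\subsection{Kummer surfaces and deformations of K3 surfaces}\label{ss:K3}

Let $A$ be a complex $2$-torus. Its \emph{Kummer surface} is the minimal
resolution of $A/\{\pm1\}$. It is a K3 surface containing sixteen disjoint
$(-2)$-curves, and it is projective if $A$ is \cite[Chapter~1]{Huy16}.

We also use the local Torelli theorem for polarized K3 surfaces
\cite[Chapter~6, \S2]{Huy16}. Let $X_0$ be a K3 surface with an ample line
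bundle $L$, and put $\Lambda:=H^2(X_0,\Z)\cong\Z^{22}$ and $h:=c_1(L)$.
The pair $(X_0,L)$ has a universal deformation $\pi\colon\cX\to S$ over a small
ball $S\subset\C^{19}$ centered at $0$, and its Kodaira--Spencer map is injective
at every point. If $\sigma_t$ denotes a nonzero holomorphic $2$-form on $X_t$,
the period map $t\mapsto[\sigma_t]$ is an open embedding
\begin{equation}\label{eq:period}
S\hookrightarrow\{[\sigma]\in\bP(\Lambda\otimes\C)\mid
(\sigma\cdot\sigma)=(\sigma\cdot h)=0\}.
\end{equation}
After shrinking $S$, a power of the polarization embeds $\cX$ in
$\bP^N\times S$ over $S$.

\section{Vector fields on $\T_r$}\label{sec:fields}

We use the Euclidean norm for vectors and the operator norm for matrices. Put
\[
\T_r:=\{x\in\C^3/\Z^3\mid|\operatorname{Im}x|<r\}.
\]
For a holomorphic vector- or matrix-valued function $\varphi$ on $\T_r$, let
$\norm{\varphi}_r$ be its supremum norm and $\mean{\varphi}$ its mean over $\T$.
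We write $D$ for the derivative in $x$, and
$\partial_\omega:=\sum\omega_j\,\partial/\partial x_j$. Cauchy's inequality reads
$\norm{D\varphi}_{r-\delta}\le\delta^{-1}\norm{\varphi}_r$.

\begin{lemma}\label{lem:fourier}
Let $\omega\in\C^3$ satisfy \eqref{eq:dioph}, let $0<\delta<r\le1$, and let
$\varphi\colon\T_r\to\C^3$ be bounded and holomorphic, with $\mean{\varphi}=0$
and Fourier coefficients $\varphi_k$. Then
\begin{equation}\label{eq:fourier}
v(x):=\sum_{k\ne0}\frac{\varphi_k}{2\pi i\,k\cdot\omega}\,e^{2\pi i\,k\cdot x}
\end{equation}
satisfies $\partial_\omega v=\varphi$ and
$\norm{v}_{r-\delta}\le C\delta^{-\alpha-3}\norm{\varphi}_r$, where $C$ depends
only on $\gamma$ and $\alpha$.
\end{lemma}

\begin{proof}
Shifting the torus of integration in the direction $-ik$ gives
$|\varphi_k|\le e^{-2\pi|k|r}\norm{\varphi}_r$. On $\T_{r-\delta}$ the series is
thus dominated by
$\gamma^{-1}\norm{\varphi}_r\sum_{k\ne0}|k|^\alpha e^{-2\pi|k|\delta}
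\le C\delta^{-\alpha-3}\norm{\varphi}_r$,
and it can be differentiated term by term.
\end{proof}

The following is the version of the Arnol'd--Moser theorem that we need.
Equation \eqref{eq:conj} says that the map $x\mapsto x+u(x)$ carries the constant
vector field $\omega$ to $\omega+f-\lambda$. The proof is Newton's method, with
the correction written in the classical form $(I+Du)v$; compare \cite{SZ89}.

\begin{proposition}\label{prop:KAM}
Given $\gamma,\alpha>0$ and $0<r\le1/4$, there are $\ve_0,K>0$ with
$K\ve_0\le r$ and the following property. If $\omega\in\C^3$ satisfies
\eqref{eq:dioph} and $f\colon\T_{4r}\to\C^3$ is holomorphic with
$\ve:=\norm{f}_{4r}\le\ve_0$, then there are a holomorphic map
$u\colon\T_r\to\C^3$ and a vector $\lambda\in\C^3$ such that
\begin{equation}\label{eq:conj}
\partial_\omega u(x)+\lambda=f(x+u(x))
\end{equation}
and $\norm{u}_r+|\lambda|\le K\ve$. If $\omega$ and $f$ depend holomorphically
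on parameters and satisfy these hypotheses for all parameter values, then $u$
and $\lambda$ can be taken holomorphic in the parameters.
\end{proposition}

\begin{proof}
Put $r_n:=(1+2^{-n})r$ and $\kappa:=2^{\alpha+4}$. Two constants $C_1,C_2$,
depending only on $\gamma,\alpha,r$, will appear below; we take $K:=2C_1$ and
$\ve_0:=\min\{1,\ r/K,\ 1/(C_2\kappa^2)\}$. Starting from $u_0=0$ and
$\lambda_0=0$, we construct holomorphic maps $u_n\colon\T_{r_n}\to\C^3$ and
vectors $\lambda_n$, with errors
$E_n:=\partial_\omega u_n+\lambda_n-f(x+u_n)$, such that
\begin{equation}\label{eq:induction}
\norm{u_n}_{r_n}+\norm{Du_n}_{r_n}+|\lambda_n|\le(1-2^{-n})K\ve,
\qquad
\norm{E_n}_{r_n}\le\kappa^{-2n}\ve.
\end{equation}
This holds for $n=0$, since $E_0=-f$. Assume it for $n$, and put
$e:=\norm{E_n}_{r_n}$ and $M:=I+Du_n$.

\smallskip
\emph{The correction.}
As $\norm{Du_n}_{r_n}\le r\le1/4$, we have $\norm{M^{-1}-I}_{r_n}\le1/3$, so
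$\mean{M^{-1}}$ has an inverse of norm at most $3/2$. Put
\[
\mu:=-\mean{M^{-1}}^{-1}\mean{M^{-1}E_n}.
\]
Then $|\mu|\le2e$, and $M^{-1}(E_n+\mu)$ has mean zero and norm at most $4e$.
Let $v$ be the solution \eqref{eq:fourier} of
\begin{equation}\label{eq:newton}
\partial_\omega v=-M^{-1}(E_n+\mu),
\end{equation}
and set $w:=Mv$, $u_{n+1}:=u_n+w$ and $\lambda_{n+1}:=\lambda_n+\mu$.
With $\delta:=(r_n-r_{n+1})/2=2^{-n-2}r$, Lemma~\ref{lem:fourier} gives
$\norm{v}_{r_n-\delta}\le4C\delta^{-\alpha-3}e$. By Cauchy's inequality,
\begin{equation}\label{eq:step}
\norm{w}_{r_{n+1}}+\norm{Dw}_{r_{n+1}}+|\mu|
\le C_1\kappa^ne\le2^{-n-1}K\ve,
\end{equation}
which proves the first half of \eqref{eq:induction} for $n+1$.

\smallskip
\emph{The new error.}
Differentiating the definition of $E_n$ gives
$DE_n=\partial_\omega M-Df(x+u_n)M$. Hence, in terms of the Taylor remainder
$R:=f(x+u_n+w)-f(x+u_n)-Df(x+u_n)w$,
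\[
E_{n+1}=(E_n+\mu+M\partial_\omega v)+(DE_n)v-R=(DE_n)v-R,
\]
where the last equality is \eqref{eq:newton}. For $x\in\T_{r_{n+1}}$, the segment
from $x+u_n(x)$ to $x+u_{n+1}(x)$ lies in $\T_{3r}$. There the second derivatives
of $f$ are bounded in terms of $r$ alone, because $\ve\le1$, so $|R|$ is at most
a constant times $|w|^2$. Using $\norm{DE_n}_{r_{n+1}}\le\delta^{-1}e$, the bound
on $v$ and \eqref{eq:step}, we get
\[
\norm{E_{n+1}}_{r_{n+1}}\le C_2\kappa^{2n}e^2
\le C_2\kappa^{-2n}\ve^2\le\kappa^{-2(n+1)}\ve.
\]
This completes the induction.

\smallskip
By \eqref{eq:step}, the sequences $u_n$, $Du_n$ and $\lambda_n$ converge
uniformly on $\T_r$. By \eqref{eq:induction}, the limits $u,\lambda$ satisfy
\eqref{eq:conj} and the stated bound. In the presence of parameters, each step
uses only compositions, derivatives, matrix operations, means, and the series
\eqref{eq:fourier}, which converges uniformly in the parameters. So $u_n$ and
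$\lambda_n$ are holomorphic in all variables. The same is true of their limits,
since \eqref{eq:step} holds uniformly with $\ve_0$ in place of $\ve$.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Idea of proof of Theorem~\ref{thm:persist}}

Let $G\colon\T\to X_0$ be the given torus, with frequency $\omega$ satisfying
\eqref{eq:dioph}. We proceed in three steps.
\begin{description}
\item[Step 1] Extend $G$ to holomorphic maps $J_t$ from a complex neighborhood
of $\T$ to $X_t$.
\item[Step 2] The source has dimension $3$ and the target has dimension $2$.
Show that $\ker dJ_t$ is spanned by a vector field close to $\omega$.
\item[Step 3] Make this vector field constant by Proposition~\ref{prop:KAM}.
Two of the three components of $\lambda$ are absorbed by moving the frequency in
$\C\omega+\C\overline\omega$, which preserves the Diophantine condition.
The third component is $g$.
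\end{description}

\subsection{Proof of Theorem~\ref{thm:persist}}

\emph{Step 1.}
The Fubini--Study and Euclidean metrics induce a real analytic Riemannian metric
on $\cX\subset\bP^N\times S$. For $1\le j\le d$, lift the real vector field
$\partial/\partial(\operatorname{Re}t_j)$ to $\cX$ orthogonally to the fibers of
$\pi$. The lift is real analytic, and so is its local flow $\Phi_j$. Thus
\[
J(x,t):=\Phi_1^{t_1}\circ\dots\circ\Phi_d^{t_d}(G(x))
\]
is defined and real analytic for $x\in\T$ and small $t\in\R^d$, and
$\pi(J(x,t))=t$.

Expand $J$ in power series in $(x,t)$, using holomorphic coordinates on $\cX$,
and let the variables take complex values. By the identity theorem, these local
extensions agree and still satisfy $\pi(J(x,t))=t$. As $\T$ is compact, after
shrinking $S$ we obtain $0<r\le1/4$ and a holomorphic map
$J\colon\T_{5r}\times S\to\cX$ such that $J_t:=J(\cdot,t)$ takes values in $X_t$
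and $J_0|_\T=G$.

\smallskip
\emph{Step 2.}
By Lemma~\ref{lem:curve}, we can choose a basis $\omega,\overline\omega,\nu$ of
$\C^3$. Put $W:=\C\overline\omega+\C\nu$. At a point of $\T$, the image of
$dJ_0=dG$ is a complex subspace of real dimension at least $3$, so it is the
whole tangent space of $X_0$. Since $dJ_0(\omega)=0$ there, $dJ_0$ maps $W$
isomorphically onto this tangent space. After shrinking $r$ and $S$, the map
$(dJ_t)_x|_W\colon W\to T_{J_t(x)}X_t$ is an isomorphism for all
$(x,t)\in\T_{5r}\times S$. Hence there is a unique holomorphic map
$f\colon\T_{5r}\times S\to W$ with
\begin{equation}\label{eq:kernel}
(dJ_t)_x\bigl(\omega+f(x,t)\bigr)=0.
\end{equation}
The map $f(\cdot,0)$ vanishes on $\T$, hence on $\T_{5r}$. From now on $r$ is
fixed. As $\T_{4r}$ is relatively compact in $\T_{5r}$, we have
$\norm{f(\cdot,t)}_{4r}\to0$ as $t\to0$.

\smallskip
\emph{Step 3.}
For $s\in\C^2$ with $|s_1|+|s_2|<1/2$, put
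$\omega_s:=\omega+s_1\omega+s_2\overline\omega$. Since
$|k\cdot\overline\omega|=|k\cdot\omega|$ for real $k$,
\[
|k\cdot\omega_s|\ge\tfrac12|k\cdot\omega|\ge\tfrac12\gamma|k|^{-\alpha}
\qquad(k\in\Z^3\setminus\{0\}).
\]
After shrinking $S$, we may therefore apply Proposition~\ref{prop:KAM}, with
$\gamma/2$ in place of $\gamma$, to $\omega_s$ and $f(\cdot,t)$. We obtain
holomorphic maps $u(x,s,t)$ and $\lambda(s,t)$, which vanish for $t=0$ because
$f(\cdot,0)=0$. Write
$\lambda=\ell_1\omega+\ell_2\overline\omega+\ell_3\nu$. Then \eqref{eq:conj}
becomes
\begin{equation}\label{eq:push}
(I+Du)\,\omega_s=\omega+f(x+u,t)
+(s_1-\ell_1)\,\omega+(s_2-\ell_2)\,\overline\omega-\ell_3\,\nu.
\end{equation}
As $\ell_j(s,0)=0$ for all $s$, the implicit function theorem gives a holomorphic
solution $s=s(t)$ of
\[
s_1=\ell_1(s,t),\qquad s_2=\ell_2(s,t)
\]
for small $t$, with $s(0)=0$. For such $t$ and for $x\in\T_r$, define
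\[
g(t):=\ell_3(s(t),t),\qquad G_t(x):=J_t\bigl(x+u(x,s(t),t)\bigr)\in X_t.
\]
The second formula makes sense because $|u|\le r$. Both maps are holomorphic in
all variables, and we have $g(0)=0$ and $G_0|_\T=G$. Embeddings of the compact
manifold $\T$ in $\cX$ form a $C^1$-open set, so after a last shrinking of $S$
each $G_t|_\T$ is a real analytic embedding.

If $g(t)=0$, the last three terms of \eqref{eq:push} vanish at $s=s(t)$.
The chain rule and \eqref{eq:kernel} then give
\[
(dG_t)_x(\omega_{s(t)})=(dJ_t)_{x+u}\bigl(\omega+f(x+u,t)\bigr)=0.
\]
Thus $G_t|_\T$ is a linear torus in $X_t$ with the Diophantine frequency
$\omega_{s(t)}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:main}

Put
\[
\theta:=\sqrt2+i\sqrt3,\qquad
\omega:=(1,i,\theta),\qquad
\Omega:=\begin{pmatrix}i&\theta\\ \theta&4i\end{pmatrix}.
\]
The vector $\omega$ is Diophantine. Indeed, let $k\in\Z^3\setminus\{0\}$.
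If $k_3=0$, then $|k\cdot\omega|\ge1$. Otherwise
\[
|k\cdot\omega|\ge|k_1+\sqrt2\,k_3|
=\frac{|k_1^2-2k_3^2|}{|k_1-\sqrt2\,k_3|}\ge\frac1{2|k|}.
\]
The matrix $\Omega$ is symmetric and $\operatorname{Im}\Omega$ is positive
definite, so $A:=\C^2/(\Z^2+\Omega\Z^2)$ is projective by Riemann's criterion.
Let $X_0$ be its Kummer surface. Consider the map
\begin{equation}\label{eq:torus}
\T\to A,\qquad x\mapsto
\begin{pmatrix}x_2\\x_3\end{pmatrix}
+\Omega\begin{pmatrix}-x_1\\1/4\end{pmatrix}.
\end{equation}
Its differential sends $\omega$ to $(i,\theta)-(i,\theta)=0$. In the lattice
coordinates $A\cong(\R/\Z)^4$, it is the embedding $x\mapsto(x_2,x_3,-x_1,1/4)$.
Its image $H$ is disjoint from $-H$, and in particular contains no fixed point
of $-1$. Hence a neighborhood of $H$ is mapped biholomorphically onto an open
subset of $X_0$, and \eqref{eq:torus} induces a Diophantine linear torus
$G\colon\T\to X_0$.

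Choose an ample line bundle on $X_0$, and apply Theorem~\ref{thm:persist} to the
family $\cX\to S$ of Section~\ref{ss:K3}. The zero set of $g$ is nonempty, so it
is either a hypersurface of the $19$-dimensional ball $S$ or all of $S$.
In both cases it contains a locally closed complex submanifold $B$ of dimension
$18$. The restriction of $\cX$ to $B$ is a family of projective K3 surfaces.
It satisfies (i) because $\cX\to S$ does, and (ii) by Lemma~\ref{lem:curve}.

If $X_b$ is a Kummer surface, its sixteen disjoint $(-2)$-curves span a
sublattice $\Gamma\subset\Lambda$ of rank $16$, and $[\sigma_b]$ lies in
$\bP(\Gamma^\perp\otimes\C)\cong\bP^5$. There are countably many such $\Gamma$,
and \eqref{eq:period} is an embedding. So these points $b$ lie in a countable
union of analytic subsets of $B$ of dimension at most $5$. This proves (iii).
\qed

\section{Calculation of the locus $\{g=0\}$}\label{sec:locus}

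We keep the notation of Section~\ref{ss:main}. The closed $1$-form
$\beta:=dx_3-\sqrt2\,dx_1-\sqrt3\,dx_2$ vanishes on $\omega$ and
$\overline\omega$. Define a class $a\in\Lambda\otimes\R$ by
\[
(a\cdot c)=\int_\T G^*c\wedge\beta\qquad(c\in H^2(X_0,\R)).
\]
The periods of the glued surfaces are orthogonal to an isotropic real class
\cite[Theorem~1.6]{KU19}. Our family is described by an equation of the same
kind.

\begin{proposition}
We have $(a\cdot a)=0$. Near $0$, the set $\{g=0\}$ is a smooth hypersurface of
$S$, equal to $\{t\mid(a\cdot\sigma_t)=0\}$. In particular, $B$ can be chosen to
pass through the Kummer point $0$.
\end{proposition}

\begin{proof}
If $g(t)=0$, the holomorphic $3$-form $G_t^*\sigma_t\wedge\beta$ on $\T_r$ has
zero contraction with $\omega_{s(t)}\ne0$, so it vanishes. As $G_t|_\T$ is
homotopic to $G$ in $\cX$, this gives $(a\cdot\sigma_t)=0$. Taking $t=0$, we see
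that $a$ is of type $(1,1)$ on $X_0$.

Replacing $1/4$ by $1/5$ in \eqref{eq:torus} gives a torus homotopic to $G$ and
disjoint from it, so $(a\cdot a)=0$. A K\"ahler form in the class $h$ is positive
on the leaves of $G(\T)$, so the product of its pullback with $\beta$ vanishes
nowhere on $\T$. Thus $(a\cdot h)\ne0$. Since $(h\cdot h)>0$, the classes
$\sigma_0,h,a$ are linearly independent. By \eqref{eq:period}, the equation
$(a\cdot\sigma_t)=0$ therefore defines a smooth germ of dimension $18$ at
$0\in S$. It contains the analytic germ $\{g=0\}$, whose dimension is at least
$18$, so the two germs coincide.
\end{proof}

\end{document}
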